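\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\pstar}{\mathcal P^*}
\newcommand{\one}{\mathbf 1}
\newcommand{\BU}{\mathrm{BU}}

\title{Non-Bayesian Social Learning on Random Digraphs:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Parasnis, Franceschetti and Touri asserts that non-Bayesian agents learn the truth on an independent random network of Class $\pstar$ whenever well-connected periods, called $\gamma$-epochs, recur. We show that this is false as stated, even for deterministic doubly stochastic networks and independent signals. It becomes true if the agents who observe during an epoch keep their mean self-confidence above a threshold for one more step. We prove the corrected theorem with one supermartingale and one variance inequality, which replace the usual induction on forecast horizons and the construction of revealing signal sequences. The same argument proves, with no change of hypotheses, the assertion about chains with strong feedback and the accompanying consensus theorem.
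\end{abstract}

\section{INTRODUCTION}

In the social learning model of Jadbabaie, Molavi, Sandroni and Tahbaz-Salehi~\cite{jmst}, each agent applies Bayes' rule to a private signal and averages the result with her neighbors' beliefs. On a fixed strongly connected network with positive self-confidences, this simple rule identifies the true state of the world.

Parasnis, Franceschetti and Touri~\cite{pft} considered the same rule on random networks that may stay disconnected for arbitrarily long periods. Their main theorem derives weak merging to the truth from either the strong feedback property or the recurrence of $\gamma$-epochs. It derives asymptotic learning from the latter condition together with identifiability. The argument uses three submartingales, an induction on the forecast horizon, and six further lemmas.

Our aim is a simpler proof. However, \emph{the theorem cannot be proved at its stated strength, because its two assertions about $\gamma$-epochs are false}. We therefore prove a corrected version, and we make the following contributions.
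\begin{enumerate}
\item \textbf{\textit{Counterexamples:}} In Example~\ref{eg:one}, four agents satisfy every hypothesis of~\cite[Theorem 1]{pft}, yet they return to their priors every second step. Example~\ref{eg:two} shows that assuming independent signals does not rescue the statement.
\item \textbf{\textit{A Short Proof of the Corrected Theorem:}} Theorem~\ref{thm:main} keeps the strong feedback assertion as it is and adds one inequality to the definition of an epoch. Its proof rests on two short lemmas and uses no result of~\cite{pft}.
\item \textbf{\textit{Consensus:}} Theorem~\ref{thm:usc} recovers~\cite[Theorem 2]{pft} in full.
\item \textbf{\textit{Cases That Need No Correction:}} Proposition~\ref{prop} proves the original statement in several broad settings, including all chains with the feedback property and all i.i.d.\ chains. It also shows that the one unjustified limit in~\cite{pft} is necessary and sufficient for the claimed conclusion.
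\end{enumerate}

\textit{Related works:} For static networks, learning was first proved under the assumption that each agent has a revealing signal~\cite{jst}. This assumption was removed in~\cite{mj,jmst} in two stages. First, forecasts of every horizon are shown by induction to become correct. Second, a long revealing sequence of signals is constructed. The proof in~\cite{pft} follows this route. The works~\cite{mtj,orc} allow general aggregation rules on deterministic networks, but there Bayes' rule is applied after aggregation, so every signal enters with full weight.

We borrow several ideas. The logarithmic potential is from~\cite{jmst}. Weighting it by an absolute probability sequence, and passing bounds backward through an epoch, are from~\cite{pft}. Comparing forecasts at consecutive times is the idea behind the induction of~\cite{mj,jmst}. Treating the dynamics as perturbed averaging to obtain consensus follows~\cite{liu,pft}. The simplification comes from Lemma~\ref{lem:var}, which shows that a single comparison suffices: it bounds a variance, and that variance bounds the belief in every distinguishable false state. We have not found this shortcut or the counterexamples in the literature.

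Sections~\ref{sec:model} and~\ref{sec:pstar} describe the model and the relevant classes of networks. Section~\ref{sec:main} contains the main results and their proofs, Section~\ref{sec:app} returns to the original statement, and Section~\ref{sec:end} concludes. The appendix verifies Example~\ref{eg:two}.

\textbf{Notation:} We write $[n]=\{1,\dots,n\}$ and $\one$ for the all-ones vector. Inequalities between vectors or matrices are entrywise. A \emph{stochastic chain} is a sequence $\{A(t)\}_{t\ge0}$ of row-stochastic matrices. For such a chain, $A(t:r):=A(t-1)\cdots A(r)$ when $r<t$, and $A(r:r):=I$. Numbered statements of~\cite{pft} refer to its arXiv text.

\section{PROBLEM FORMULATION}\label{sec:model}

\subsection{The Non-Bayesian Learning Model}

There are $n$ agents and a finite set $\Theta$ of states, of which $\theta^*$ is the true one. At each time $t\ge1$, agent $i$ receives a signal $\omega_{i,t}$ from a finite set $S_i$. The vectors $\omega_t=(\omega_{1,t},\dots,\omega_{n,t})$ are i.i.d.\ with law $l(\cdot|\theta^*)$, and their coordinates may be dependent. The $i$-th marginal of the signal law in state $\theta$ is $l_i(\cdot|\theta)$. We put $l_i^*:=l_i(\cdot|\theta^*)$ and assume $l_0:=\min_{i,s,\theta}l_i(s|\theta)>0$. The symbols $\P$ and $\E$ refer to the true state.

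\begin{definition}[\textbf{Self-sufficiency and identifiability}]
Let $\Theta_i^*:=\{\theta:l_i(\cdot|\theta)=l_i^*\}$ and $\Theta^*:=\bigcap_i\Theta_i^*$. A set $\mathcal O\subset[n]$ is \emph{observationally self-sufficient} if $\bigcap_{j\in\mathcal O}\Theta_j^*=\Theta^*$. The true state is \emph{identifiable} if $\Theta^*=\{\theta^*\}$.
\end{definition}

The belief $\mu_{i,t}$ of agent $i$ is a probability measure on $\Theta$, and $\mu_t(\theta)$ is the column vector $(\mu_{i,t}(\theta))_{i\in[n]}$. The network is a random stochastic chain $A(t)=(a_{ij}(t))$, and we write $\bar a_{ij}(t):=\E[a_{ij}(t)]$. Starting from given priors, the beliefs evolve by
\begin{equation}\label{eq:update}
\mu_{i,t+1}=a_{ii}(t)\,\BU_{i,t+1}+\sum_{j\ne i}a_{ij}(t)\,\mu_{j,t},
\qquad
\BU_{i,t+1}(\theta):=\frac{l_i(\omega_{i,t+1}|\theta)\,\mu_{i,t}(\theta)}{m_{i,t}(\omega_{i,t+1})},
\end{equation}
where $m_{i,t}(s):=\sum_\theta l_i(s|\theta)\mu_{i,t}(\theta)$. We call $a_{ii}(t)$ the \emph{self-confidence} of agent $i$.

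\subsection{Forecasts and Convergence to the Truth}

The $k$-step forecast of agent $i$ is $m^{(k)}_{i,t}(s_1,\dots,s_k):=\sum_\theta\mu_{i,t}(\theta)\prod_{r=1}^k l_i(s_r|\theta)$.

\begin{definition}[\textbf{Weak merging and asymptotic learning}~\cite{jmst}]
The beliefs of agent $i$ \emph{weakly merge to the truth} if $m^{(k)}_{i,t}(s_1,\dots,s_k)\to\prod_r l_i^*(s_r)$ for all $k$ and all $s_1,\dots,s_k\in S_i$. She \emph{asymptotically learns the truth} if $\mu_{i,t}(\theta^*)\to1$.
\end{definition}

Every forecast error is at most $\mu_{i,t}(\Theta\setminus\Theta_i^*)$ in absolute value. Hence $\mu_{i,t}(\Theta_i^*)\to1$ implies weak merging.

\section{Class $\pstar$ and Related Classes of Stochastic Chains}\label{sec:pstar}

\begin{definition}[\textbf{Class $\pstar$}~\cite{touri}]
Consider a chain of independent matrices. An \emph{absolute probability sequence} for it is a sequence of deterministic probability vectors $\pi(t)$ with $\pi^T(t+1)\E[A(t)]=\pi^T(t)$ for all $t$. The chain is in \emph{Class $\pstar$} if it has such a sequence with $\pi(t)\ge p^*\one$ for all $t$ and some $p^*>0$.
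\end{definition}

Doubly stochastic chains are in $\pstar$, with $\pi(t)=\one/n$. By a theorem of Kolmogorov~\cite{kol}, every deterministic chain has an absolute probability sequence.

\begin{definition}[\textbf{Feedback}]
An independent chain has the \emph{strong feedback property} if, for some $\delta>0$, we have $a_{ii}(t)\ge\delta$ a.s.\ for all $i,t$. It has the \emph{feedback property} if, for some $\delta>0$, we have $\E[a_{ii}(t)a_{ij}(t)]\ge\delta\,\bar a_{ij}(t)$ for all $t$ and all $i\ne j$.
\end{definition}

\begin{definition}[\textbf{Uniform strong connectivity}]
A deterministic chain is \emph{uniformly strongly connected} if there are $\delta>0$ and $B\in\N$ with the following properties. All diagonal entries and all nonzero entries are at least $\delta$. Moreover, for each $k\ge0$, the digraph of positive entries of $\sum_{t=kB}^{(k+1)B-1}A(t)$ is strongly connected.
\end{definition}

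\section{The Main Result and its Derivation}\label{sec:main}

The first notion below is that of~\cite{pft}. The second is our correction.

\begin{definition}[\textbf{$\gamma$-epoch and sustained $\gamma$-epoch}]
Let $\gamma>0$ and $t_s<t_f$. The interval $[t_s,t_f]$ is a \emph{$\gamma$-epoch} if every agent $i$ has an observationally self-sufficient set $\mathcal O_i$ such that, for each $j\in\mathcal O_i$, some $t\in\{t_s+1,\dots,t_f\}$ satisfies
\[
a_{jj}(t)\ge\gamma\qquad\text{and}\qquad (A(t:t_s))_{ji}\ge\gamma .
\]
It is \emph{sustained} if these sets and times can be chosen so that also $\bar a_{jj}(t+1)\ge\gamma$.
\end{definition}

The hypotheses of~\cite{pft} are as follows.
\begin{enumerate}[I]
\item \textbf{(Recurring epochs).} There are $\gamma>0$, $B\in\N$ and times $t_1<t_2<\cdots$ such that $t_{2k}-t_{2k-1}\le B$ for all $k$ and $\sum_k\P([t_{2k-1},t_{2k}]\text{ is a $\gamma$-epoch})=\infty$.
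\item \textbf{(Positive prior).} $\mu_{1,0}(\theta^*)>0$.
\item \textbf{(Initial connectivity).} Some a.s.\ finite random time $T$ satisfies $\E[\log(A(T:0))_{i1}]>-\infty$ for all $i$.
\item \textbf{(Class $\pstar$).} $\{A(t)\}\in\pstar$.
\item \textbf{(Independent chain).} The matrices $A(t)$ are independent.
\item \textbf{(Independence from the signals).} The sequences $\{A(t)\}$ and $\{\omega_t\}$ are independent.
\end{enumerate}
We write \textbf{I$^+$} for Assumption I with ``sustained $\gamma$-epoch'' in place of ``$\gamma$-epoch''.

\begin{theorem}\label{thm:main}
Let Assumptions II--VI hold.
\begin{enumerate}[(i)]
\item If the chain has the strong feedback property or satisfies I$^+$, then the beliefs of all agents weakly merge to the truth a.s.
\item If I$^+$ holds, then $\mu_{i,t}(\Theta^*)\to1$ a.s.\ for all $i$. In particular, if $\theta^*$ is identifiable, then all agents asymptotically learn the truth a.s.
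\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:usc}
Let Assumption II hold, and let the chain be deterministic and uniformly strongly connected. Then for each $\theta\in\Theta$ there is a random variable $C_\theta$ with $\mu_t(\theta)\to C_\theta\one$ a.s.
\end{theorem}

Theorem 1 of~\cite{pft} claims weak merging and learning with I in place of I$^+$. The next two examples refute both claims. In each of them $n=4$, all priors are uniform, and
\begin{equation}\label{eq:signals}
\Theta=\{-1,0,1\},\qquad\theta^*=0,\qquad S_i=\{-1,1\},\qquad l_i(s|\theta)=\frac{2+\theta s}{4}.
\end{equation}
Thus $\theta^*$ is identifiable, and each single agent is observationally self-sufficient.

\begin{example}\label{eg:one}
Under $\theta^*$, let $\omega_t=(\xi_t,\xi_t,-\xi_t,-\xi_t)$, where the $\xi_t$ are independent fair signs. Under the false states any joint law with the marginals~\eqref{eq:signals} will do. Let $A(t)=I$ for even $t$ and $A(t)=M$ for odd $t$, where
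\[
M:=\frac14\begin{pmatrix}0&2&1&1\\2&0&1&1\\1&1&0&2\\1&1&2&0\end{pmatrix}.
\]
The chain is deterministic and doubly stochastic, and $A(4:0)=M^2>0$, so II--VI hold. Each $[2k-1,2k]$ is a $\frac14$-epoch: take $t=2k$ and $\mathcal O_i=\{j\}$ for any $j\ne i$. So I holds too.

Suppose all beliefs are uniform at an even time. One step later, agents $1,2$ hold $(2+\theta\xi)/6$ and agents $3,4$ hold $(2-\theta\xi)/6$, where $\xi$ is the new sign. The matrix $M$ has zero diagonal, and each of its rows gives weight $\frac12$ to each pair. The next step therefore makes all beliefs uniform again.

Hence $\mu_{i,2k}(\theta^*)=\frac13$ for all $k$, and nobody learns. At odd times $m_{i,t}(1)=\frac12\pm\frac1{12}$, so weak merging fails as well.
\end{example}

\begin{example}\label{eg:two}
Let the four signals in~\eqref{eq:signals} be independent. There is a deterministic doubly stochastic chain satisfying I--VI for which, with probability at least $\frac12$, agent $1$ neither learns nor weakly merges to the truth. The construction is in the appendix.
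\end{example}

\begin{remark}\label{rem:gap}
The error in~\cite{pft} is in the proof of Lemma 1. Its inductive hypothesis controls the forecast error at time $t+1$ multiplied by $a_{ii}(t+1)$, but it is applied with the factor $a_{ii}(t)$. The lemma itself fails in Example~\ref{eg:one}: at even times $a_{ii}(t)=1$ and $m^{(2)}_{i,t}(1,1)=\frac7{24}\ne\frac14$.
\end{remark}

\subsection*{One Supermartingale and One Variance Inequality}

Assume II--VI. Let $\F_t:=\sigma(A(0),\dots,A(t-1),\omega_1,\dots,\omega_t)$ and $\B_t:=\F_t\vee\sigma(A(t))$. The beliefs at time $t$ are $\F_t$-measurable, and $\F_t$, $A(t)$, $\omega_{t+1}$ are mutually independent. Since $\BU_{i,t+1}\ge l_0\mu_{i,t}$, iterating~\eqref{eq:update} gives
\begin{equation}\label{eq:lower}
\mu_t(\theta)\ge l_0^{\,t-r}A(t:r)\,\mu_r(\theta)\qquad(r\le t).
\end{equation}

By~\eqref{eq:lower}, II and III, the events $\{\mu_{i,N}(\theta^*)>0\text{ for all }i\}$, $N\ge0$, cover almost every path. On each of them we may condition on $\F_N$ and restart the process at time $N$. This preserves IV--VI, I, I$^+$ and strong feedback. \emph{So we may assume that every prior gives $\theta^*$ positive mass.} Define
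\[
x_{i,t}:=\mu_{i,t}(\Theta^*),\qquad e_{i,t}(s):=m_{i,t}(s)-l_i^*(s),\qquad V_t:=-\sum_i\pi_i(t)\log x_{i,t}.
\]
By~\eqref{eq:lower}, each $V_t$ is a bounded nonnegative random variable. By IV,
\begin{equation}\label{eq:xV}
x_{i,t}\ge\exp(-V_t/p^*).
\end{equation}

\noindent\textbf{\textit{1) Forecast Errors Are Summable:}}

\begin{lemma}\label{lem:pot}
The sequence $V_t$ converges a.s.\ to a finite limit, and $\sum_t\bar a_{ii}(t)\,\E[e_{i,t}(s)^2]<\infty$ for all $i$ and $s\in S_i$.
\end{lemma}

\begin{proof}
Bayes' rule multiplies the mass of $\Theta^*$ by $l_i^*(\omega_{i,t+1})/m_{i,t}(\omega_{i,t+1})$. So~\eqref{eq:update} and the concavity of the logarithm give
\[
\log x_{i,t+1}\ge\sum_j a_{ij}(t)\log x_{j,t}+a_{ii}(t)\log\frac{l_i^*(\omega_{i,t+1})}{m_{i,t}(\omega_{i,t+1})}.
\]
Given $\F_t$, the last term has mean $\bar a_{ii}(t)D(l_i^*\|m_{i,t})$, where $D$ is relative entropy. Pinsker's inequality states that $D(p\|q)\ge2\max_s(p(s)-q(s))^2$. Multiplying by $\pi_i(t+1)\ge p^*$ and summing over $i$, we obtain
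\[
\E[V_{t+1}\mid\F_t]\le V_t-2p^*\sum_i\bar a_{ii}(t)\max_s e_{i,t}(s)^2 .
\]
Thus $V_t$ is a nonnegative supermartingale, and it converges. Taking expectations and summing over $t$ proves the second claim.
\end{proof}

\noindent\textbf{\textit{2) A False Belief Makes the Next Forecast Fluctuate:}}

\begin{lemma}\label{lem:var}
Fix $i$ and $s\in S_i$, and let $f(\theta):=l_i(s|\theta)-l_i^*(s)$. For all $t$ and $\theta$,
\[
\E[e_{i,t+1}(s)^2\mid\B_t]\ \ge\ \frac{l_0}{4}\Bigl(a_{ii}(t)\,x_{i,t}\,\mu_{i,t}(\theta)\,f(\theta)^2\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_{i,t}$ and $m=m_{i,t}$, and let $v$ be the variance of $l_i(s|\cdot)$ under $\mu$. After the signal $r$, the Bayesian posterior forecasts $s$ with probability
\[
F(r):=\frac1{m(r)}\sum_{\theta'}l_i(s|\theta')\,l_i(r|\theta')\,\mu(\theta').
\]
Since $\sum_r m(r)F(r)=m(s)$, some $r$ has $F(r)\le m(s)$. On the other hand, $F(s)=m(s)+v/m(s)\ge m(s)+v$.

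By~\eqref{eq:update}, $e_{i,t+1}(s)$ equals $a_{ii}(t)F(\omega_{i,t+1})$ plus a $\B_t$-measurable term. Its values for the signals $r$ and $s$ thus differ by at least $a_{ii}(t)v$, so one of them has modulus at least $a_{ii}(t)v/2$. Each signal has conditional probability at least $l_0$. Hence $\E[e_{i,t+1}(s)^2\mid\B_t]\ge l_0\,a_{ii}(t)^2v^2/4$. Finally, $f$ vanishes on $\Theta^*$, so
\[
v=\frac12\sum_{\theta',\theta''}\mu(\theta')\mu(\theta'')\bigl(f(\theta')-f(\theta'')\bigr)^2\ge x_{i,t}\,\mu(\theta)f(\theta)^2.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $\theta\notin\Theta_i^*$, and choose $s$ with $l_i(s|\theta)\ne l_i^*(s)$. The two lemmas give
\[
\E\sum_t\bar a_{ii}(t+1)\bigl(a_{ii}(t)\,x_{i,t}\,\mu_{i,t}(\theta)\bigr)^2<\infty ,
\]
so the summands tend to $0$ a.s. Also $\inf_t x_{i,t}>0$ a.s., by~\eqref{eq:xV} and Lemma~\ref{lem:pot}. Therefore
\begin{equation}\label{eq:key}
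\bar a_{ii}(t+1)\,a_{ii}(t)\,\mu_{i,t}(\theta)\to0\quad\text{a.s., for all $i$ and all }\theta\notin\Theta_i^*.
\end{equation}
Under strong feedback this says that $\mu_{i,t}(\Theta_i^*)\to1$, which gives weak merging.

Now assume I$^+$. Whether $[t_{2k-1},t_{2k}]$ is a sustained $\gamma$-epoch depends only on $A(t_{2k-1}),\dots,A(t_{2k})$. These events are therefore independent, and by the second Borel--Cantelli lemma infinitely many of them occur a.s.

Let $[t_s,t_f]$ be one of these epochs, let $i\in[n]$, and let $\theta\notin\Theta^*$. Some $j\in\mathcal O_i$ has $\theta\notin\Theta_j^*$. At the time $t$ associated with $j$, inequality~\eqref{eq:lower} gives
\begin{equation}\label{eq:back}
\gamma^3l_0^B\,\mu_{i,t_s}(\theta)\le\gamma^2\mu_{j,t}(\theta)\le\bar a_{jj}(t+1)\,a_{jj}(t)\,\mu_{j,t}(\theta).
\end{equation}
By~\eqref{eq:key}, it follows that $x_{i,t_s}\to1$ for every $i$ along these epochs, and so $\liminf_tV_t=0$. Since $V_t$ converges, its limit is $0$, and~\eqref{eq:xV} yields $x_{i,t}\to1$. This proves (ii) and the rest of (i). \qed

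\subsection*{Proof of Theorem~\ref{thm:usc}}

Put $N:=nB$ and $\eta:=\delta^N$. Fix $i$ and $t$. The set $\{j:(A(r:t))_{ji}>0\}$ contains $i$ and is nondecreasing in $r\ge t$. Until it equals $[n]$, it gains an element during each complete block $\{kB,\dots,(k+1)B-1\}$. Any $N$ consecutive times include at least $n-1$ such blocks, so all entries of $A(t+N:t)$ are at least $\eta$.

This gives III. It also gives I$^+$, with $\mathcal O_i=[n]$. Any absolute probability sequence satisfies $\pi^T(t)=\pi^T(t+N)A(t+N:t)\ge\eta\one^T$, which gives IV. Assumptions V and VI are trivial. By Theorem~\ref{thm:main}, $\mu_t(\theta)\to0$ for $\theta\notin\Theta^*$, and $m_{i,t}\to l_i^*$, a.s.

Let $\theta\in\Theta^*$. Then $\BU_{i,t+1}(\theta)-\mu_{i,t}(\theta)\to0$, and hence $\mu_{t+N}(\theta)=A(t+N:t)\mu_t(\theta)+o(1)$. The spread $d_t:=\max_i\mu_{i,t}(\theta)-\min_i\mu_{i,t}(\theta)$ thus satisfies $d_{t+N}\le(1-\eta)d_t+o(1)$, so $d_t\to0$.

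By the Cauchy--Schwarz inequality, $\sum_s l_i^*(s)^2/m_{i,t}(s)\ge1$, so $\E[\BU_{i,t+1}(\theta)\mid\F_t]\ge\mu_{i,t}(\theta)$. Therefore $\pi^T(t)\mu_t(\theta)$ is a bounded submartingale and has an a.s.\ limit $C_\theta$. Every $\mu_{i,t}(\theta)$ lies within $d_t$ of this average. \qed

\section{APPLICATIONS}\label{sec:app}

We now give conditions under which ordinary $\gamma$-epochs are enough.

\begin{proposition}\label{prop}
Let Assumptions I--VI hold, together with any one of the following conditions.
\begin{enumerate}[(a)]
\item The chain has the feedback property, or $\inf_{i,t}\bar a_{ii}(t)>0$, or the matrices $A(t)$ are identically distributed.
\item For each $i$, the law $l_i^*$ is not a convex combination of the laws $l_i(\cdot|\theta)$ with $\theta\notin\Theta_i^*$.
\item The joint law $l(\cdot|\theta^*)$ has full support on $S_1\times\dots\times S_n$, and for some $\delta>0$ every $a_{ii}(t)$ lies a.s.\ in $\{0\}\cup[\delta,1]$.
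\item $a_{ii}(t)\,e_{i,t+1}(s)\to0$ a.s.\ for all $i$ and $s$.
\end{enumerate}
Then $\mu_{i,t}(\Theta^*)\to1$ a.s.\ for all $i$, so all conclusions of~\cite[Theorem 1]{pft} hold.
\end{proposition}

\begin{proof}
(a) Summing the feedback inequality over $j\ne i$ gives $\bar a_{ii}(t)\ge\delta(1-\bar a_{ii}(t))$, so $\inf_{i,t}\bar a_{ii}(t)>0$. When this infimum is positive, I implies I$^+$ with a smaller $\gamma$. The same holds for identically distributed matrices: there $\bar a_{jj}(t)$ is constant in $t$, and an agent with $\bar a_{jj}=0$ a.s.\ never has $a_{jj}(t)\ge\gamma$. Theorem~\ref{thm:main} now applies.

In the other cases we again reduce to positive priors. It suffices to show that
\begin{equation}\label{eq:key2}
a_{ii}(t)\,\mu_{i,t}(\theta)\to0\quad\text{a.s., for all $i$ and all }\theta\notin\Theta_i^*.
\end{equation}
Indeed, in an ordinary epoch~\eqref{eq:back} holds with the factor $\bar a_{jj}(t+1)$ and one factor $\gamma$ removed, and the proof of Theorem~\ref{thm:main} ends as before. Note also that $\E\sum_t a_{ii}(t)e_{i,t}(s)^2<\infty$ by Lemma~\ref{lem:pot} and independence, so $a_{ii}(t)e_{i,t}(s)\to0$ a.s.

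(b) Suppose $\Theta_i^*\ne\Theta$, and let $c>0$ be the distance from $l_i^*$ to the convex hull in question. Then $\|e_{i,t}\|\ge c\,\mu_{i,t}(\Theta\setminus\Theta_i^*)$, which gives~\eqref{eq:key2}.

(c) Fix $\theta$. Let $y_t:=\pi^T(t)\mu_t(\theta)$ and $z_t:=\pi^T(t+1)A(t)\mu_t(\theta)$. Both lie in $[0,1]$, and $\E[z_t\mid\F_t]=y_t$. We have $y_{t+1}=z_t+\zeta_t$, where
\[
\zeta_t:=\sum_i g_i(\omega_{i,t+1}),\qquad g_i(s):=\pi_i(t+1)\,a_{ii}(t)\,\mu_{i,t}(\theta)\Bigl(\frac{l_i(s|\theta)}{m_{i,t}(s)}-1\Bigr).
\]
Put $G_t:=\max_{i,s}|g_i(s)|$ and $\varepsilon_t:=\sum_{i:\,a_{ii}(t)>0}\sum_s|e_{i,t}(s)|$. Let $\rho>0$ be the least probability of a signal vector.

The identity $\sum_s m_{i,t}(s)g_i(s)=0$ has two consequences. First, $|\E[\zeta_t\mid\B_t]|\le G_t\varepsilon_t$. Second, changing one suitable coordinate of $\omega_{t+1}$ changes $\zeta_t$ by at least $G_t$, so $\E[\zeta_t^2\mid\B_t]\ge\rho G_t^2/4$. Thus
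\[
\E[y_{t+1}^2\mid\B_t]\ge z_t^2-2G_t\varepsilon_t+\frac{\rho}{4}G_t^2\ge z_t^2+\frac{\rho}{8}G_t^2-\frac8\rho\varepsilon_t^2 .
\]
Jensen's inequality gives $\E[z_t^2]\ge\E[y_t^2]$. Since $\P(a_{ii}(t)>0)\le\bar a_{ii}(t)/\delta$, Lemma~\ref{lem:pot} and independence give $\sum_t\E[\varepsilon_t^2]<\infty$. Summing over $t$, we find $\sum_t\E[G_t^2]<\infty$. Hence $a_{ii}(t)\mu_{i,t}(\theta)(l_i(s|\theta)-m_{i,t}(s))\to0$ a.s. Together with $a_{ii}(t)e_{i,t}(s)\to0$, this gives~\eqref{eq:key2}.

(d) If uniformly bounded variables $Y_t$ tend to $0$ a.s., then $\E[Y_t\mid\B_t]\to0$ a.s., by dominated convergence for conditional expectations~\cite{durrett}. Apply this to $Y_t=a_{ii}(t)^2e_{i,t+1}(s)^2$. Lemma~\ref{lem:var} and $\inf_tx_{i,t}>0$ then give $a_{ii}(t)^2\mu_{i,t}(\theta)\to0$ for $\theta\notin\Theta_i^*$, which implies~\eqref{eq:key2}.
\end{proof}

\begin{remark}
Condition (b) always holds when $|\Theta|=2$. It is a form of the revealing-signal condition of~\cite{jst}; see also the treatment of arithmetic averaging in~\cite{mbs}. Neither half of (c) can be dropped, since Example~\ref{eg:one} satisfies the second half and Example~\ref{eg:two} satisfies the first. Condition (d) is the first case of the unjustified limit described in Remark~\ref{rem:gap}. Weak merging implies (d), so under I--VI the conclusions of~\cite[Theorem 1]{pft} hold \emph{if and only if} (d) does.
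\end{remark}

\section{CONCLUSIONS AND FUTURE DIRECTIONS}\label{sec:end}

Learning under rule~\eqref{eq:update} follows from two facts. Forecast errors, weighted by self-confidence, are square-summable. A belief in a distinguishable false state makes the next forecast fluctuate. To combine the two, an agent needs self-confidence at two consecutive times, which ordinary $\gamma$-epochs do not provide. It would be interesting to characterize the signal structures for which ordinary epochs suffice on every network satisfying I--VI.

\section*{Appendix: Verification of Example~\ref{eg:two}}

The chain lets two agents make a full Bayesian update and then undoes its effect by many very small updates.

\textit{The chain.} Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $J=(I+X)/2$. For $a,\epsilon\ge0$ with $a+\epsilon\le1$, define the doubly stochastic matrices
\[
K:=\begin{pmatrix}0&J\\J&0\end{pmatrix},\qquad
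L(a,\epsilon):=\begin{pmatrix}aI+(1-a-\epsilon)X&\epsilon I\\ \epsilon I&(1-\epsilon)X\end{pmatrix}.
\]
A \emph{round of type $(a,\epsilon)$} consists of the three steps $L(a,\epsilon),K,K$. Suppose agents $1,2$ begin a round with a common belief $W$, and agents $3,4$ with a common belief $R$. Then the two pairs end it with
\begin{equation}\label{eq:round}
W'=a\widehat W+(1-a-\epsilon)W+\epsilon R,\qquad R'=\epsilon W+(1-\epsilon)R,
\end{equation}
where $\widehat W$ is the average of the Bayesian updates of $W$ made by agents $1$ and $2$.

Let $h_k:=2^{-k-k_0}$, where $k_0$ is a large integer. The chain is a concatenation of blocks $k=1,2,\dots$. Block $k$ consists of three rounds of types $(0,\frac12)$, $(1,0)$, $(0,1)$, followed by $h_k^{-7}$ \emph{slow} rounds of type $(h_k^4,h_k^6)$.

If a block starts at time $t$, then $A(t+3:t)=\frac14\one\one^T$ and $a_{11}(t+3)=1$. So $[t,t+3]$ is a $\frac14$-epoch with $\mathcal O_i=\{1\}$, and III holds with $T=3$. Thus I--VI hold.

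\textit{One Bayesian update.} For a belief $\nu$, put $x=\nu(0)$ and $d=\nu(1)-\nu(-1)$. By~\eqref{eq:signals}, the signal $s$ changes these quantities to
\[
x^s=x-\frac{xds}{2+ds},\qquad d^s=d+\frac{s(1-x-d^2)}{2+ds}.
\]
For a fair sign $s$ we have $\E[s/(2+ds)]=-d/(4-d^2)$. Hence $0\le\E[x^s-x]\le d^2/3$. Since also $|x^s-x|\le|d|$, we get
\begin{equation}\label{eq:onestep}
\E\bigl[(x^s-\tfrac13)^2\bigr]\le(x-\tfrac13)^2+2d^2,\qquad \E[d^s-d]=-\kappa d,\quad\text{where }\kappa:=\frac{1-x-d^2}{4-d^2}.
\end{equation}
As $|d|\le1-x$, we have $\kappa\ge x(1-x)/4\ge\frac1{30}$ whenever $x\in[\frac16,\frac12]$.

\textit{A stopping time.} Number the rounds $q=0,1,\dots$, and let $(a_q,\epsilon_q)$ be their types. Let $W_q,R_q$ be the beliefs at the start of round $q$, and let $w_q,r_q$ be their $d$-values. Define
\[
\Phi_q:=(W_q(0)-\tfrac13)^2+(R_q(0)-\tfrac13)^2,\qquad\tau:=\inf\{q:\Phi_q>\tfrac1{36}\},\qquad\langle Y_q\rangle:=\E[Y_q\,1_{\{\tau>q\}}].
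\]
For $q<\tau$ we have $W_q(0)\in[\frac16,\frac12]$. Convexity, \eqref{eq:round} and~\eqref{eq:onestep} give $\E[\Phi_{q+1}\mid\F_{3q}]\le\Phi_q+2a_qw_q^2$. Since $\Phi_0=0$, stopping at $\tau$ yields
\begin{equation}\label{eq:cost}
\P(\tau<\infty)\le72\sum_q a_q\langle w_q^2\rangle .
\end{equation}

\textit{Estimating the sum.} Consider a slow round $q$ of block $k$, and write $h=h_k$. Then $w_{q+1}=w_q+h^4\Delta+h^6(r_q-w_q)$ with $|\Delta|\le2$, and $\Delta$ has conditional mean $-\kappa w_q$. On $\{\tau>q\}$, therefore,
\[
\E[w_{q+1}^2\mid\F_{3q}]\le\Bigl(1-\frac{h^4}{15}\Bigr)w_q^2+4h^6|w_q|+16h^8 .
\]
We use $4h^6|w_q|\le h^4w_q^2/30+120h^8$ here, and convexity for $r_{q+1}$, to obtain
\begin{equation}\label{eq:rec}
\langle w_{q+1}^2\rangle\le\Bigl(1-\frac{h^4}{30}\Bigr)\langle w_q^2\rangle+136h^8,\qquad
\langle r_{q+1}^2\rangle\le(1-h^6)\langle r_q^2\rangle+h^6\langle w_q^2\rangle .
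\end{equation}

Let $\beta_k$ be the value of $\langle w_q^2+r_q^2\rangle$ at the start of block $k$, so that $\beta_1=0$ and $\beta_k\le2$. The first round of the block replaces $W$ and $R$ by their midpoint, the second changes only $W$, and the third swaps them. So $\langle w_q^2\rangle\le\beta_k$ both at the start of the second round and at the start of the first slow round.

By~\eqref{eq:rec}, after $j$ slow rounds $\langle w_q^2\rangle\le(1-h^4/30)^j\beta_k+O(h^4)$. Here and below the implied constants are absolute. The slow rounds thus contribute at most $30\beta_k+O(h)$ to the sum in~\eqref{eq:cost}, and the whole block contributes at most $31\beta_k+O(h)$. Both parts of~\eqref{eq:rec} now give
\[
\beta_{k+1}\le2\exp(-h^{-3}/30)+O(h^4)+\exp(-1/h)+h^2\bigl(30\beta_k+O(h)\bigr)=O(h_k).
\]
Consequently $\P(\tau<\infty)=O(\sum_kh_k)=O(2^{-k_0})$, which is at most $\frac12$ for large $k_0$.

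On $\{\tau=\infty\}$ we have $\mu_{1,3q}(\theta^*)\le\frac12$ for all $q$, so agent $1$ does not learn. Moreover,
\[
\sum_{s,s'}ss'\,m^{(2)}_{1,3q}(s,s')=\frac{1-\mu_{1,3q}(\theta^*)}{4}\ge\frac18,
\]
whereas weak merging would force this sum to tend to $0$. \qed

\end{document}
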